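\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\theenumi{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\vE}{\mathcal E}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Fc}{\mathcal F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\curve}{\mathcal C}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\meas}{\operatorname{meas}}
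\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lea}{\lessapprox}

\begin{document}

\title[Nodal intersections for curves of non-zero curvature]
{Nodal intersections on the 3-dimensional torus: variance and limit law for every curve of non-zero curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of zeros of a random Gaussian Laplace eigenfunction on the three-dimensional torus along a fixed smooth curve. The only assumption is that the curvature does not vanish. We obtain the optimal exponent in the variance bound of Rudnick, Wigman and Yesha, prove a central limit theorem, and give an asymptotic formula for the variance. The formula contains two arithmetic correction terms, which arise for planar curves and for helices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal intersections for arithmetic random waves}

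Let $\T^3=\R^3/\Z^3$ and $e(x)=e^{2\pi ix}$. Throughout, $E$ tends to infinity along the \emph{admissible} integers $E\not\equiv0,4,7\bmod 8$. We write
\[
R=\sqrt E,\qquad \vE=\{\mu\in\Z^3:|\mu|^2=E\},\qquad N=\#\vE=R^{1+o(1)},\qquad \hat\mu=\mu/R .
\]
The arithmetic random wave and its covariance function are
\[
F(x)=\frac1{\sqrt N}\sum_{\mu\in\vE}a_\mu e(\mu\cdot x),\qquad
r(x)=\frac1N\sum_{\mu\in\vE}e(\mu\cdot x),
\]
where the $a_\mu$ are standard complex Gaussians whose only dependence is $a_{-\mu}=\overline{a_\mu}$.

Let $\curve\subset\T^3$ be a smooth curve with nowhere zero curvature, lifted to a unit speed curve $\gamma:[0,L]\to\R^3$ with tangent $T=\gamma'$ and binormal $B$. Let $\Zc$ be the number of zeros of $F\circ\gamma$. Rudnick, Wigman and Yesha \cite{RWY} showed that $\E\Zc=\frac2{\sqrt3}L\sqrt E$ and that
\begin{equation}\label{eq:RWY}
\Var(\Zc/\sqrt E)\ll E^{-\delta},
\end{equation}
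for every $\delta<1/3$ if the torsion never vanishes, and for every $\delta<1/4$ if $\curve$ is planar.

We know of no improvement of \eqref{eq:RWY} in the literature. Later work on $\T^3$ treats straight segments \cite{Ma1} and surfaces \cite{Ma2,MR}. On $\T^2$ the variance was evaluated by Rudnick and Wigman \cite{RW}. Rossi and Wigman \cite{RoW} found that the limit law there is Gaussian for generic curves, but not for the so-called static ones.

\subsection{Statement of the main results}

Put
\[
\Ac=\frac4{15}\int_0^L\!\!\int_0^L\big(3(T(s)\cdot T(t))^2-1\big)\,ds\,dt .
\]
Then $\Ac\ge0$, with equality exactly when $\int T\otimes T\,dt$ is a scalar matrix. In particular $\Ac>0$ for planar curves.

\begin{theorem}\label{thm:main}
For every smooth curve with nowhere zero curvature,
\[
\sqrt E+\Ac\frac EN\ \ll\ \Var(\Zc)\ \ll\ \sqrt E+\frac EN ,
\]
and $(\Zc-\E\Zc)/\sqrt{\Var(\Zc)}$ converges in distribution to a standard Gaussian.
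\end{theorem}

Thus \eqref{eq:RWY} holds for all $\delta<1/2$ and for no $\delta>1/2$. There is no condition on the torsion, no genericity assumption, and no exceptional set of energies.

For real-analytic curves the variance has an explicit asymptotic form. Let $X$ be the centered stationary Gaussian process with covariance $\sin(2\pi\tau)/2\pi\tau$. Let $\cc_q\ge0$ be the asymptotic variance per unit length of the component of its number of zeros in the $2q$-th Wiener chaos, see \eqref{eq:cq}, and put
\[
\cc(\rho)=\sum_{q\ge1}\cc_q\rho^{2q},\qquad |\rho|\le1 .
\]
Here $\cc_1=4/15$, and $\cc(1)$ is the variance constant for the zeros of random trigonometric polynomials \cite{GW,AL}.

If $T$ has a period smaller than $L$, let $p$ be its least period and let $w=\gamma(p)-\gamma(0)$. Otherwise put $p=L$ and $w=0$. If $\curve$ is planar and its plane is \emph{rational}, meaning that $B$ is parallel to an integer vector, let $\varrho_E$ be the proportion of $\mu\in\vE$ whose reflection in $B^\perp$ lies in $\Z^3$. Otherwise put $\varrho_E=0$.

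\begin{theorem}\label{thm:analytic}
Let $\curve$ be real-analytic with nowhere zero curvature. Suppose that $w\in\Q^3$ and that $\curve$ does not lie in an irrational plane. Then
\begin{equation}\label{eq:analytic}
\Var(\Zc)\sim\sqrt E\sum_{k\in\Z}(L-|k|p)_+\,\cc\big(r(kw)\big)+(1+\varrho_E)\,\Ac\frac EN .
\end{equation}
For all the remaining real-analytic curves with nowhere zero curvature, \eqref{eq:analytic} holds along a density one sequence of admissible $E$.
\end{theorem}

\begin{example}
If $\curve$ is neither planar nor periodic, then \eqref{eq:analytic} reads
\begin{equation}\label{eq:typical}
\Var(\Zc)\sim\cc(1)L\sqrt E+\Ac E/N .
\end{equation}
For a horizontal circle the second term is doubled, and equals $\frac4{15}L^2E/N$. For two turns of a helix with $w=(\frac12,\frac12,\frac12)$ the first term is doubled.
\end{example}

\subsection{A formula for all smooth curves}

Both theorems rest on one formula. Call $s,t\in[0,L]$ \emph{twins}, and write $s\sim t$, if $T(s)=\pm T(t)$ and $\gamma''(s)=\gamma''(t)$. Each $t$ has $O(1)$ twins, itself included. Let $H=R^\kappa$, where $\kappa>0$ is a small absolute constant. For a straight segment $S$ of length $H/R$ and direction $T$, and any $w\in\R^3$, set
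\[
V_E(w,T)=H^{-1}\Cov(\Zc_{S+w},\Zc_S),
\]
where $\Zc_S$ counts the zeros of $F$ on $S$. This depends only on the values of $r$ near $w$; see \eqref{eq:Vq} for an explicit series.

Next let $\mu^t=\mu-2(\mu\cdot B(t))B(t)$ be the mirror image of $\mu$ in the osculating plane. For $\mu\ne\mu'$ put $\omega_{\mu\mu'}(t)=(1-R^{-1/5}|\mu'-\mu^t|^2)_+$, and let
\[
\Mc_E=\frac2{3N}\sum_{\mu\ne\mu'}\Big|\int_0^L\omega_{\mu\mu'}\,\big(3(\hat\mu\cdot T)(\hat\mu'\cdot T)-1\big)\,e\big((\mu-\mu')\cdot\gamma\big)\,dt\Big|^2 .
\]

\begin{theorem}\label{thm:general}
For every smooth curve with nowhere zero curvature,
\begin{equation}\label{eq:general}
\Var(\Zc)=\sqrt E\int_0^L\sum_{s\sim t}V_E\big(\gamma(s)-\gamma(t),T(t)\big)\,dt+(\Ac+\Mc_E)\frac EN+o(\sqrt E).
\end{equation}
We have $V_E=O(1)$ and $V_E(0,T)=\cc(1)+o(1)$ uniformly, and
\[
\Mc_E\ll\meas\{(s,t):B(s)=\pm B(t)\}+o(1).
\]
If the torsion has no zero of infinite order, then $\Mc_E$ may be deleted from \eqref{eq:general}. If $\curve$ is real-analytic, then any $H\to\infty$ with $H\le R^\kappa$ may be used.
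\end{theorem}

In particular, \eqref{eq:typical} holds for a smooth curve with nowhere zero torsion whenever almost every $t$ is its own only twin.

\begin{remark}
For irrational $w$ or an irrational plane, we have not evaluated the correction terms in \eqref{eq:general} at every $E$. This is the reason for the density one sequence in Theorem~\ref{thm:analytic}. Theorems~\ref{thm:main} and~\ref{thm:general} apply to these curves along all admissible $E$.
\end{remark}

\subsection{Outline of the paper and the key ideas}

In \S\ref{sec:chaos} we reduce the problem to estimates for the covariance along $\curve$, using the chaos expansion as in \cite{RoW} and the singular squares of \cite{RW,RWY}. Geometric and arithmetic preparations occupy \S\ref{sec:osc} and \S\ref{sec:lattice}. The estimates are proved in \S\ref{sec:moments}, and the theorems are deduced in \S\ref{sec:conclusion}.

The central object is the matrix of the integrals $\int e((\mu-\mu')\cdot\gamma)\,dt$. Up to a small error we split it into a sparse part, carried by the diagonal and by mirror pairs, and a part given by stationary phase. The error is controlled by counting pairs of lattice points whose difference lies in a thin box, and this count makes no reference to the torsion. As in \cite{BRS}, it combines Linnik's basic lemma with equidistribution.

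The stationary phase part requires cancellation in bilinear sums with phase $\Phi(\mu-\mu')$. Bourgain and Rudnick \cite{BR} obtained such cancellation when $\Phi$ is the support function of an analytic surface of non-zero curvature, and the idea of passing to separated sets by Linnik's lemma is theirs. Our phases may have Hessian of rank one, and we prove a version covering this case in Appendix~\ref{sec:appendix}. The Hessian vanishes altogether at twins, which is the origin of the terms $V_E(w,T)$.

\subsection*{Notation}
Implied constants may depend on $\curve$. We write $A\lea A'$ if $A\ll_\epsilon R^\epsilon A'$ for all $\epsilon>0$. The Hilbert--Schmidt norm is $\|\cdot\|_2$. To a pair $\mu,\mu'\in\vE$ we always attach
\[
v=\mu-\mu',\qquad x=\hat\mu,\qquad y=\hat\mu',\qquad z=x-y .
\]
We fix an absolute constant $c>0$, small in terms of the exponent $\eta$ in \eqref{eq:Duke}. Then $\kappa$ is chosen small in terms of $c$ and of the constant $c_1$ in Proposition~\ref{prop:bilinear}.

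\section{A reduction to the moments of the covariance}\label{sec:chaos}

\subsection{The chaos expansion}

Let $f_0=F\circ\gamma$ and $f_1=\frac{\sqrt3}{2\pi R}f_0'$. At each $t$ these are independent standard Gaussians. Let $K(s,t)$ be the real $2\times2$ matrix with entries
\begin{equation}\label{eq:K}
K_{ij}(s,t)=\E[f_i(s)f_j(t)]=\frac1N\sum_\mu u_i(s)\overline{u_j(t)}\,e\big(\mu\cdot(\gamma(s)-\gamma(t))\big),
\end{equation}
where $u_0=1$ and $u_1=\sqrt{-3}\,\hat\mu\cdot T$. Its operator norm $\|K\|$ is at most $1$.

The number $\Zc_I$ of zeros in an interval $I$ has the standard orthogonal expansion (see \cite{KL,RoW})
\[
\Zc_I=\E\Zc_I+\sum_{q\ge1}\Zc_I[2q],\qquad \Zc_I[2q]=R\int_I\mathcal H_q(f_0,f_1)\,dt .
\]
Here $\mathcal H_q$ is the part of degree $2q$ in the Hermite expansion of $\frac{2\pi}{\sqrt3}\delta_0(x_0)|x_1|$. It is even in each variable, and $\mathcal H_1=(x_1^2-x_0^2)/\sqrt3$. The Gaussian $L^2$ norms of the $\mathcal H_q$ are bounded, because the normalized Hermite coefficients of $\delta_0$ are bounded and those of $|x_1|$ are square summable. Therefore
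\begin{equation}\label{eq:Pq}
\Cov(\Zc_I[2q],\Zc_J[2q])=R^2\iint_{I\times J}P_q(K),\qquad |P_q(K)|\ll\|K\|^{2q},
\end{equation}
uniformly in $q$, where $P_q$ is a universal homogeneous polynomial of degree $2q$. The first of these is $P_1=\frac23(K_{00}^2-K_{01}^2-K_{10}^2+K_{11}^2)$.

Let $K^X(\tau)$ be the corresponding matrix for the process $X$. Then $\|K^X(\tau)\|\ll(1+|\tau|)^{-1}$, and
\begin{equation}\label{eq:cq}
\cc_q=\int_\R P_q(K^X(\tau))\,d\tau,\qquad \cc_1=\frac16\int_{-1}^1(3\xi^2-1)^2\,d\xi=\frac4{15}.
\end{equation}

\subsection{The main estimates}

The function
\[
\Theta(s,t)=\sum_{s'\sim t}\big(1-R|s-s'|/H\big)_+
\]
is a cutoff to a thin neighborhood of the twin pairs. By Lemma~\ref{lem:twins} below, $0\le\Theta\le1$ for large $E$. Double integrals are taken over $[0,L]^2$.

\begin{proposition}\label{prop:moments}
With $H$ as in Theorem~\ref{thm:general}:
\begin{enumerate}
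\item $\iint\Theta\|K\|^2\ll1/R$ and $\iint(1-\Theta)\|K\|^4=o(1/R)$;
\item $\iint(1-\Theta)P_1(K)=(\Ac+\Mc_E)/N+o(1/R)$;
\item the operators on $L^2[0,L]$ with kernels $K_{ij}$ have norm $o(R^{-1/2})$.
\end{enumerate}
\end{proposition}

The proof is given in \S\ref{sec:moments}. Note that (i) implies $\iint\|K\|^4\ll1/R$. Part (iii) is an $L^2$ restriction estimate for eigenfunctions. The results of Zhang and Zhu \cite{ZZ} give the bound $\lea R^{-1/3}$ for it when the torsion is nowhere zero, and $\lea R^{-1/2}$ for planar curves.

\subsection{The tail of the expansion}

\begin{lemma}\label{lem:tail}
There is a sequence $\epsilon_Q\to0$ such that, for each $Q\ge1$,
\[
\sum_{q>Q}\Var(\Zc[2q])\le(\epsilon_Q+o(1))\,R^2\iint\|K\|^4 .
\]
The same holds, uniformly, with $\curve$ replaced by a segment of length $H/R$.
\end{lemma}

\begin{proof}
Divide the parameter interval into equal cells of length $(c_0+o(1))/R$, with $c_0$ a small constant. Call a product of two cells singular if $\|K\|>1/2$ somewhere on it. Since $K$ is $O(R)$-Lipschitz, $\|K\|>1/4$ on the whole of a singular square. So there are $O(R^2\iint\|K\|^4)$ singular squares. By \eqref{eq:Pq} the other squares contribute $O(4^{-Q}R^2\iint\|K\|^4)$.

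By Cauchy--Schwarz, a singular square contributes at most the maximum of $\sum_{q>Q}\Var(\Zc_I[2q])$ over the cells $I$. The points $\hat\mu$ equidistribute, see \eqref{eq:Duke}. Hence, after rescaling by $R$, the covariance of $f_0$ on $I$ converges with all its derivatives to that of $X$ on $[0,c_0]$, uniformly in $I$. Thus each $\Var(\Zc_I[2q])$ tends to its analogue for $X$. So does $\Var(\Zc_I)$, by dominated convergence in the Kac--Rice formula: by \cite[Lemmas 2.4 and 2.5]{RWY} that formula is valid on a cell, and the two-point function is $O(R^2)$ there. The maximum therefore tends to the tail of a fixed convergent series.
\end{proof}

\section{Oscillatory integrals and the geometry of the curve}\label{sec:osc}

\subsection{Twins}

\begin{lemma}\label{lem:twins}
For each unit vector $n$ and each $h>0$, the set of $s$ with $|T(s)\times n|\le h$ is covered by $O(1)$ intervals of length $O(h)$. Distinct twins satisfy $|s-t|\gg1$. If $(s,t)$ is a non-isolated twin pair and $T(s)=\varepsilon T(t)$, then for every $m$
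\begin{equation}\label{eq:contact}
\gamma(s+\varepsilon u)-\gamma(t+u)=\gamma(s)-\gamma(t)+O_m(|u|^m).
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions hold because $|T(s)\times T(t)|\asymp|s-t|$ on short arcs. Near a twin pair $(s_0,t_0)$, the equation $(\varepsilon T(s)-T(t))\cdot\gamma''(t_0)=0$ defines a smooth function $s=\phi(t)$ whose graph contains all nearby twin pairs. At each of them $\phi'-\varepsilon$ and $(\gamma\circ\phi-\gamma)'$ vanish. A smooth function vanishes to infinite order at an accumulation point of its zeros, and \eqref{eq:contact} follows.
\end{proof}

\subsection{An upper bound}

For $\Omega\ge1$ let
\[
U(v,\Omega)=\{t:|v\cdot T(t)|\le\Omega,\ |v\cdot\gamma''(t)|\le\Omega^2\}.
\]

\begin{lemma}\label{lem:vdC}
If $|v|\le2R$ and $A$ is a Lipschitz function, then
\[
\Big|\int_0^LA\,e(v\cdot\gamma)\,dt\Big|\le\int_{U(v,\Omega)}|A|\,dt+O_\epsilon\Big(\frac{R^\epsilon}{\Omega}\big(\|A\|_\infty+\|A'\|_1\big)\Big).
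\]
Moreover $\|\omega_{\mu\mu'}'\|_1\lea1$.
\end{lemma}

\begin{proof}
On an interval of length $R^{-\epsilon}$, the phase $v\cdot\gamma$ differs by $o(1)$ in $C^2$ from a Taylor polynomial $P$ of degree $O_\epsilon(1)$. Absorb the difference into $A$. The interval splits into $O_\epsilon(1)$ pieces of three kinds: those on which $P'$ is monotone and $|P'|\ge\Omega/2$, those on which $|P''|\ge\Omega^2/2$, and those contained in $U(v,\Omega)$. Van der Corput's lemma handles the first two kinds.

Approximate $R^{-1/5}|\mu'-\mu^t|^2$ by a polynomial $P$ in the same way. The variation of $\omega_{\mu\mu'}$ on the interval is at most $\int_{|P|\le2}|P'|+o(1)\ll_\epsilon1$.
\end{proof}

\subsection{Critical points}

For $|z|\le2$ let $\Crit(z)=\{t:z\cdot T(t)=0\}$, and define
\begin{gather*}
d(z)=\min\Big\{|z\cdot T(0)|,\ |z\cdot T(L)|,\ \min_t|z\times B(t)|\Big\},\\
\Delta(z)=\sum_{t\in\Crit(z)}|z\cdot\gamma''(t)|^{-1/2}.
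\end{gather*}
We have $|z\cdot T|+|z\cdot\gamma''|\gg d(z)$ on $[0,L]$. So if $d(z)>0$, the critical points are interior, non-degenerate and $\gg d(z)$ apart. Locally they are smooth functions of $z$ with gradient $O(1/d(z))$. We also need the Fej\'er kernel and its integral along the curve,
\[
\Fc_H(\xi)=\int\Big(1-\frac{|\tau|}H\Big)_+e(\tau\xi)\,d\tau,\qquad G_H(z)=\int_0^L\Fc_H(z\cdot T(t))\,dt .
\]
Recall that $0\le\Fc_H(\xi)\ll\min(H,H^{-1}\xi^{-2})$.

We regard functions of $z=x-y$ as functions on $S^2\times S^2$, with its uniform probability measure. The law of $z$ has density $1/(8\pi|z|)$ on $|z|\le2$.

\begin{lemma}\label{lem:crit}
The set $\{d\le\delta\}$ has measure $O(\delta)$, and $\Delta\in L^2$. As $H\to\infty$, the function $G_H$ converges in $L^1$ to $G_\infty=\sum_{t\in\Crit(z)}|z\cdot\gamma''(t)|^{-1}\le\Delta^2$.
\end{lemma}

\begin{proof}
If $d(z)\le\delta$, then $n=z/|z|$ lies within $O(\delta/|z|)$ of a fixed union of curves of finite length. This gives the first claim.

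Parametrize the unit vectors $n\perp T(t)$ by $t$ and an angle. The Jacobian is $|n\cdot\gamma''(t)|$, so the area integral of $G_\infty$ over the unit sphere is $2\pi L$. Hence $G_\infty$ has mean $L/2$ on $S^2\times S^2$. The mean of $G_H$ tends to $L/2$ as well, since $z\cdot T$ has density $(2-|\xi|)_+/4$. As $G_H\to G_\infty$ wherever $d>0$, Scheff\'e's lemma gives convergence in $L^1$.

It suffices to prove $\Delta\in L^2$ for a short arc. The diagonal terms of $\Delta^2$ give $G_\infty$. If $s\ne t$ are both critical, then $n=\pm T(s)\times T(t)/|T(s)\times T(t)|$. Differentiating $n\cdot T(s)=n\cdot T(t)=0$ shows that the map $(s,t)\mapsto n$ has Jacobian $|n\cdot\gamma''(s)||n\cdot\gamma''(t)|/|T(s)\times T(t)|$. The area integral of the off-diagonal terms is therefore
\[
2\iint\frac{|n\cdot\gamma''(s)|^{1/2}|n\cdot\gamma''(t)|^{1/2}}{|T(s)\times T(t)|}\,ds\,dt .
\]
By Rolle's theorem $n\cdot\gamma''$ vanishes between $s$ and $t$, so the integrand is bounded.
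\end{proof}

\section{Lattice points on the sphere}\label{sec:lattice}

\subsection{Background}

We use the following known results. By the work of Duke \cite{Du} and Golubeva and Fomenko \cite{GF} (see also \cite[\S3]{BRS}), there is an absolute $\eta\in(0,1/2)$ such that
\begin{equation}\label{eq:Duke}
\frac1N\sum_\mu\phi(\hat\mu)=\int_{S^2}\phi\,d\sigma+O(R^{-\eta}\|\phi\|_{\rm Lip}),
\end{equation}
where $\sigma$ is the uniform probability measure. The same then holds for pairs. Also, a band $|\hat\mu\cdot n|\le\beta$, with $|n|=1$, contains $O(N(\beta+R^{-\eta/2}))$ points.

Linnik's basic lemma, in Pall's form \cite[Proposition 2.3]{BRS}, states that for $|m|<E$ there are $\lea\gcd(E,m)^{1/2}$ pairs with $\mu\cdot\mu'=m$. Summing over $m$ gives
\begin{equation}\label{eq:Linnik}
\#\{(\mu,\mu'):0<|v|\le\lambda\}\lea\lambda^2 .
\end{equation}
Any plane contains $\lea1$ points of $\vE$ \cite[\S2]{BR}. Finally, Benatar and Maffucci \cite[Theorem 1.7]{BM} proved that
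\begin{equation}\label{eq:sixth}
\int_{\T^3}r^6\lea R^{-7/3}.
\end{equation}

\subsection{Differences in a thin box}

\begin{lemma}\label{lem:box}
Let $1\le\Omega^2\le\lambda\ll R$, and put $\beta=\lambda/R+\Omega^2/\lambda+R^{-\eta/2}$. For each $t$, the number of pairs with $|v|\asymp\lambda$ and $t\in U(v,\Omega)$ is
\[
\lea R\beta+\beta^{1/2}R^{3/2}\Omega^2/\lambda .
\]
\end{lemma}

\begin{proof}
The direction $n=v/|v|$ lies in one of two rectangles centered at $\pm B(t)$, with sides $O(\Omega/\lambda)$ and $O(\Omega^2/\lambda)$. Since $|\mu|=|\mu'|$, we have $|v|=2\mu\cdot n=-2\mu'\cdot n$. So both points lie in the band $|\hat\mu\cdot B(t)|\ll\beta$.

Divide space into cubes of side $\ell=(R\beta)^{1/2}\ge\Omega$, and let $n_Q$ be the number of lattice points of the band in the cube $Q$. By \eqref{eq:Duke} and \eqref{eq:Linnik},
\[
\sum_Qn_Q^2\lea N\beta+\ell^2\lea R\beta .
\]

Cover the rectangles by $O(\Omega^2/\lambda\theta)$ caps of radius $\theta=\min(\ell,\Omega^2)/\lambda$. The cube of $\mu$ and the cap of $n$ determine $|v|=2\mu\cdot n$ up to $O(\ell+R\theta)$. As $\lambda\theta\le\ell$, they confine $\mu'$ to the $O(\ell)$-neighborhood of a segment of that length. Hence each cube is paired with
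\[
\ll\frac{\Omega^2}{\lambda\theta}\Big(1+\frac{R\theta}\ell\Big)\ll1+\frac{R\Omega^2}{\lambda\ell}
\]
cubes. The lemma follows from $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$.
\end{proof}

\subsection{Mirror pairs}

The point $\mu'$ is the reflection of $\mu$ in $v^\perp$, and $\mu-\mu^t$ is parallel to $B(t)$. Hence
\begin{equation}\label{eq:mirror}
|v\times B(t)|\le|\mu'-\mu^t|\ll R\,|v\times B(t)|/|v| .
\end{equation}

\begin{lemma}\label{lem:mirror}
For each $t$ there are $O(N)$ pairs with $\omega_{\mu\mu'}(t)\ne0$, and $O(NR^{-\eta/2})$ of them have $|v|\le R^{2/3}$. Each point belongs to $O(R^{3/10})$ such pairs. Moreover, for large $E$,
\begin{equation}\label{eq:Mbound}
\Mc_E\ll\meas\{(s,t):|B(s)\times B(t)|\le R^{-1/2}\}+R^{-\eta/2}.
\end{equation}
\end{lemma}

\begin{proof}
The condition $|\mu'-\mu^t|<R^{1/10}$ is symmetric in $\mu,\mu'$, and a ball of this radius contains $O(R^{3/10})$ integer points. By \eqref{eq:Linnik}, only $\lea R^{1/5}$ points of $\vE$ have a neighbor within $2R^{1/10}$, and these belong to $\lea R^{1/2}$ pairs. In all other pairs $\mu$ determines $\mu'$. If $|v|\le R^{2/3}$, then $\mu$ lies in the band $|\mu\cdot B(t)|\le R^{2/3}$. This proves the counting statements.

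If $|v|>R^{2/3}$ and $\omega_{\mu\mu'}(s)\omega_{\mu\mu'}(t)\ne0$, then $|B(s)\times B(t)|\ll R^{-17/30}$ by \eqref{eq:mirror}. Expanding the square in $\Mc_E$ gives \eqref{eq:Mbound}.
\end{proof}

\subsection{A bilinear sum}

The next result is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:bilinear}
There is an absolute $c_1>0$ with the following property. Let $\Phi$ be real, smooth and homogeneous of degree one on an open cone in $\R^3\setminus\{0\}$. Let $b_E$ be uniformly bounded, $O(R^{c_1})$-Lipschitz functions on $S^2\times S^2$, supported in a fixed compact set on which $x-y$ lies in the cone. Suppose that $b_E\to0$ almost everywhere on $\{\nabla^2\Phi(x-y)=0\}$. Then the matrix
\[
\big(b_E(\hat\mu,\hat\mu')\,e(\Phi(\mu-\mu'))\big)_{\mu,\mu'\in\vE}
\]
has operator norm $o(N)$. In particular, the sum of its entries is $o(N^2)$.
\end{proposition}

\section{The moments of the covariance}\label{sec:moments}

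\subsection{Splitting the matrix of oscillatory integrals}

Put $h=R^{-\kappa}$ and $\delta=R^{-5c}$. Let $a(x,y,t)$ be one of
\[
a_0=1,\qquad a_1=3(x\cdot T(t))(y\cdot T(t)),\qquad a_1-a_0 ;
\]
we suppress its first two arguments. Let $\psi$ be smooth, with $0\le\psi\le1$, $\|\psi'\|_1\ll1$ and $\psi^{(k)}\ll_kh^{-k}$. Set $\omega_{\mu\mu}=1$ and
\[
\chi(z)=\min\big(1,(d(z)/\delta-1)_+\big),\qquad
\mathsf e(z,t)=\frac{e\big(Rz\cdot\gamma(t)+\frac18\operatorname{sgn}(z\cdot\gamma''(t))\big)}{|z\cdot\gamma''(t)|^{1/2}} .
\]
Define three $N\times N$ matrices by
\begin{gather*}
M_{\mu\mu'}=\int_0^L\psi a\,e(v\cdot\gamma)\,dt,\qquad
M^\flat_{\mu\mu'}=\int_0^L\omega_{\mu\mu'}\psi a\,e(v\cdot\gamma)\,dt,\\
M^\sharp_{\mu\mu'}=R^{-1/2}\chi(z)\sum_{t\in\Crit(z)}\psi(t)a(t)\,\mathsf e(z,t).
\end{gather*}
By \eqref{eq:mirror}, $M^\flat$ vanishes where $d(z)\ge\delta$. So $M^\flat$ and $M^\sharp$ have disjoint supports.

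\begin{proposition}\label{prop:split}
We have $\|M-M^\flat-M^\sharp\|_2^2\ll R^{1-c/7}$.
\end{proposition}

\begin{proof}
Let $D=M-M^\flat$, which vanishes on the diagonal. Where $d(z)\ge\delta$, stationary phase gives $\chi D_{\mu\mu'}=M^\sharp_{\mu\mu'}+O(\delta^{-O(1)}R^{-1})$. The squares of these errors sum to $R^{O(c)}$. It remains to bound the sum of $|D_{\mu\mu'}|^2$ over the pairs with $d(z)\le2\delta$.

Entries smaller than $1/R$ are negligible. Sort the others into $O(\log^2R)$ dyadic classes $|v|\asymp\lambda$, $|D_{\mu\mu'}|\asymp1/Y$, and let $\Sigma$ be the sum of $|D_{\mu\mu'}|^2$ over one class. By \eqref{eq:Linnik},
\begin{equation}\label{eq:S1}
\Sigma\lea\lambda^2/Y^2 .
\end{equation}
Suppose that $Y^2\le\lambda R^{-c/2}$. Lemma~\ref{lem:vdC}, with $A=(1-\omega_{\mu\mu'})\psi a$ and $\Omega=R^\epsilon Y$, shows that $\meas U(v,\Omega)\gg1/Y$ for every pair in the class. Integrating Lemma~\ref{lem:box} over $t$, we obtain
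\begin{equation}\label{eq:S2}
\Sigma\lea\frac{R\beta}Y+\frac{\beta^{1/2}R^{3/2}Y}\lambda,\qquad \beta=\frac\lambda R+\frac{Y^2}\lambda+R^{-\eta/2}.
\end{equation}

\emph{Short differences: $\lambda\le R^{1-c}$.} If $Y^2>\lambda R^{-c/2}$, then \eqref{eq:S1} gives $\Sigma\lea R^{1-c/2}$. Otherwise $\beta\ll R^{-c/2}$, and the two bounds together give
\[
\Sigma\lea R\beta+\Big(\frac{\lambda^2}{Y^2}\Big)^{1/3}\Big(\frac{\beta^{1/2}R^{3/2}Y}\lambda\Big)^{2/3}\ll R\beta^{1/3}\ll R^{1-c/6}.
\]

\emph{Long differences: $\lambda>R^{1-c}$.} On $U(v,R^{1/40})$ we have $|v\times B|\ll R^{1/20}$, so $1-\omega_{\mu\mu'}\ll R^{-1/10+2c}$ there by \eqref{eq:mirror}. Lemma~\ref{lem:vdC} then forces $Y\gg R^{1/50}$. If $Y\le R^{1/2-2c}$, then \eqref{eq:S2} gives $\Sigma\lea R^{1-c}$. If $Y>R^{1/2-2c}$, we use that only $O(N^2\delta)$ pairs have $d(z)\le2\delta$, by Lemma~\ref{lem:crit} and \eqref{eq:Duke}. This gives $\Sigma\lea R^2\delta R^{-1+4c}=R^{1-c}$.
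\end{proof}

\subsection{The stationary phase part}

For two amplitudes $a,a'$ as above and a weight $W(s,t)$, define
\begin{align*}
\Ic(W)&=\frac1{N^2}\sum_{\mu,\mu'}\iint W(s,t)\,a(s)a'(t)\,e\big(v\cdot(\gamma(s)-\gamma(t))\big)\,ds\,dt,\\
\Sc(W)&=\frac1{RN^2}\sum_{\mu,\mu'}\chi(z)^2\sum_{s,t\in\Crit(z)}W(s,t)\,a(s)a'(t)\,\mathsf e(z,s)\overline{\mathsf e(z,t)} .
\end{align*}
By \eqref{eq:K}, $\Ic(W)=\iint WK_{ij}^2$ when $a=a_i$ and $a'=a_j$.

The functions $\chi^2\Delta^2$ and $G_H$ have Lipschitz norm $R^{O(c)}$. So \eqref{eq:Duke} and Lemma~\ref{lem:crit} give, for any fixed Lipschitz $\phi\ge0$ on $S^2\times S^2$,
\begin{equation}\label{eq:UI}
\frac1{N^2}\sum_{\mu,\mu'}\phi\cdot(\chi^2\Delta^2+G_H)\le2\int\phi\,\Delta^2+o(1).
\end{equation}

\begin{lemma}\label{lem:sharp}
\begin{enumerate}
\item For $\psi=1$ we have $\|M^\sharp\|_\op=o(NR^{-1/2})$.
\item Let $0\le W\le1$ be $O(1/h)$-Lipschitz and equal to $1$ at all twin pairs. Then $\Sc(W)=\Ic(\Theta)+o(1/R)$, and both are $O(1/R)$.
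\end{enumerate}
\end{lemma}

\begin{proof}
In $\Ic(\Theta)$, write the first variable as $s+\tau/R$ with $s\sim t$ and expand in $\tau$. This gives $R\,\Ic(\Theta)=N^{-2}\sum_{\mu,\mu'}G+O(H^3/R)$, where
\[
G=\int_0^L\sum_{s\sim t}\Fc_H(z\cdot T(t))\,a(s)a'(t)\,e\big(v\cdot(\gamma(s)-\gamma(t))\big)\,dt .
\]
The error includes the $t$ having a twin within $H/R$ of an endpoint, which form a set of measure $O(H/R)$. Since $|G|\ll G_H$, the upper bounds in (ii) follow from \eqref{eq:UI}.

\emph{Localization.} As $\Delta\in L^2$, \eqref{eq:UI} also shows that the pairs in a small neighborhood of $\{d=0\}$ contribute an arbitrarily small amount to $R\,\Ic(\Theta)$, to $R\,\Sc(W)$ and to $RN^{-2}\|M^\sharp\|_2^2$. By a partition of unity we may therefore insert a fixed Lipschitz cutoff with small compact support in $\{d>0\}$.

On this support $\chi=1$ for large $E$. The critical points are smooth functions $t_j(z)$, homogeneous of degree zero, and they stay inside fixed short disjoint open intervals $J_j$. We have $|z\cdot T(t)|\asymp|t-t_j|$ on $J_j$, and $|z\cdot T(t)|\gg1$ outside these intervals. The phases $\Phi_j(z)=z\cdot\gamma(t_j(z))$ satisfy
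\begin{equation}\label{eq:Hessian}
\nabla\Phi_j=\gamma(t_j),\qquad \nabla^2\Phi_j=-\frac{T(t_j)\otimes T(t_j)}{z\cdot\gamma''(t_j)}\ne0 .
\end{equation}
Proposition~\ref{prop:bilinear} now gives (i).

\emph{The phases in $G$.} Up to $O(1/H)$, the function $G$ is the sum of its parts $G_{jk}$ with $s\in J_j$ and $t\in J_k$. Let $g_{jk}(x,y)$ be the integral $G_{jk}$ with the exponential factor removed. It is bounded and $O(H^2)$-Lipschitz. We claim that, uniformly,
\begin{equation}\label{eq:Gjk}
G_{jk}=g_{jk}\,e\big(\Phi_j(v)-\Phi_k(v)\big)+o(1).
\end{equation}
The range $|z\cdot T(t)|>H^{-1/2}$ contributes $O(H^{-1/2})$ to both integrals. In the remaining range $s-t_j$ and $t-t_k$ are $O(H^{-1/2})$. The isolated twin pairs are countable, so we may assume \eqref{eq:contact}. The numbers $\Phi_j(z)$ and $\Phi_k(z)$ are both the maxima, or both the minima, of $z\cdot\gamma(s+\varepsilon u)$ and $z\cdot\gamma(t+u)$ on an interval $|u|\le CH^{-1/2}$. Hence
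\[
v\cdot(\gamma(s)-\gamma(t))=\Phi_j(v)-\Phi_k(v)+O_m(RH^{-m/2}).
\]
The error is $o(1)$ if $H=R^\kappa$ and $m$ is large. It vanishes if $\gamma$ is analytic. This proves \eqref{eq:Gjk}.

\emph{Comparison with $\Sc(W)$.} The $(j,k)$ term of $\Sc(W)$ has the same phase $\Phi_j-\Phi_k$. Its coefficient $g'_{jk}$ is bounded and $O(1/h)$-Lipschitz. Where $t_j\sim t_k$, it equals $a(t_j)a'(t_k)/|z\cdot\gamma''(t_k)|$. The coefficient $g_{jk}$ tends to the same value, provided that $t_k$ is a density point of the set of $t$ with a twin in $J_j$. Since $z\mapsto t_k(z)$ is a submersion, $g_{jk}-g'_{jk}\to0$ almost everywhere on $\{t_j\sim t_k\}$.

Suppose now that $\nabla^2(\Phi_j-\Phi_k)=0$ but $t_j\not\sim t_k$. By \eqref{eq:Hessian}, $T(t_j)=\pm T(t_k)$, and $z$ is orthogonal to the independent vectors $T(t_k)$ and $\gamma''(t_j)-\gamma''(t_k)$. For each value of $t_k$ this leaves finitely many lines for $z$, so these $z$ form a null set. Proposition~\ref{prop:bilinear} therefore applies to $g_{jk}-g'_{jk}$, multiplied by the cutoff, and gives (ii).
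\end{proof}

\subsection{Proof of Proposition~\ref{prop:moments}}

First take $\psi=1$. Lemma~\ref{lem:mirror} gives $\|M^\flat\|_2^2\ll N$ and, by Schur's test, $\|M^\flat\|_\op\ll R^{3/10}$. By \eqref{eq:UI}, $\|M^\sharp\|_2^2\ll N^2/R$. Proposition~\ref{prop:split} and Lemma~\ref{lem:sharp} then yield
\begin{equation}\label{eq:norms}
\iint\|K\|^2\lea1/R,\qquad \|M\|_\op=o(NR^{-1/2}).
\end{equation}

\begin{proof}[Proof of (iii)]
Let $\mathcal U_i:\mathbb C^\vE\to L^2[0,L]$ be the operator with kernel $u_i(t)e(\mu\cdot\gamma(t))$. Then $K_{ij}=N^{-1}\mathcal U_i\mathcal U_j^*$, and $\|\mathcal U_i\|_\op^2=\|M\|_\op$ for $a=a_i$. Now use \eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $a=a'=a_1-a_0$, so that $\iint WP_1(K)=\frac23\Ic(W)$. Since $M^\flat$ and $M^\sharp$ have disjoint supports,
\[
\Ic(1)=N^{-2}\|M\|_2^2=N^{-2}\|M^\flat\|_2^2+\Sc(1)+o(1/R).
\]
By Lemma~\ref{lem:sharp}, $\Sc(1)=\Ic(\Theta)+o(1/R)$. The off-diagonal part of $\frac2{3N}\|M^\flat\|_2^2$ is $\Mc_E$. Its diagonal part is $\Ac+O(R^{-\eta})$, by \eqref{eq:Duke} and the identity
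\[
\int_{S^2}(3(x\cdot T)^2-1)(3(x\cdot T')^2-1)\,d\sigma(x)=\tfrac25\big(3(T\cdot T')^2-1\big)
\]
for unit vectors $T,T'$.
\end{proof}

\begin{proof}[Proof of (i)]
Let $(\psi_l)$ be a smooth partition of unity at scale $h$. Call $(l,m)$ parallel if $|T(s)\times T(t)|\le h$ at some point of the support of $\psi_l(s)\psi_m(t)$. Let $\Xi(s,t)$ be the sum of these products over the parallel pairs. Then $\Theta\le\Xi\le1$. By Lemma~\ref{lem:twins}, each index lies in $O(1)$ parallel pairs.

Write $M_l$ for the matrix $M$ with $\psi=\psi_l$. By \eqref{eq:UI}, $\sum_l\|M_l^\sharp\|_2^2\ll N^2/R$. We also have $|(M_l^\flat)_{\mu\mu'}|^2\ll h\int\psi_l\omega_{\mu\mu'}$. So Lemma~\ref{lem:mirror} and Proposition~\ref{prop:split} give
\[
\sum_l\|M_l-M_l^\sharp\|_2^2\ll hN+h^{-1}R^{1-c/7}\lea hR .
\]
Now $N^2\Ic(\Xi)$ is the sum over parallel pairs of the Hilbert--Schmidt products of $M_l$ and $M_m$, formed with $a$ and $a'$ respectively. By Cauchy--Schwarz and Lemma~\ref{lem:sharp},
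\[
\Ic(\Xi)=\Sc(\Xi)+o(1/R)=\Ic(\Theta)+o(1/R).
\]
Taking $a=a_i$ and $a'=a_j$, we conclude that
\[
\iint\Theta\|K\|^2\ll1/R,\qquad \iint(\Xi-\Theta)\|K\|^2=o(1/R).
\]

It remains to treat the support of $1-\Xi$, where $|T(s)\times T(t)|\ge h$. It is covered by $O(h^{-2})$ squares, on each of which the map $(s,t)\mapsto\gamma(s)-\gamma(t)$ multiplies distances by $\gg h$. So the preimage of a cube of side $1/R$ meets this support in measure $O(h^{-4}R^{-2})$.

We have $\|K(s,t)\|\ll k(\gamma(s)-\gamma(t))$, where $k=|r|+R^{-1}|\nabla r|+R^{-2}|\nabla^2r|$. By the Sobolev and Bernstein inequalities, the suprema of $k^6$ over a grid of such cubes in $\T^3$ sum to $O(R^3\int r^6)$. Thus \eqref{eq:sixth} gives $\iint(1-\Xi)\|K\|^6\lea h^{-4}R^{-4/3}$. By Cauchy--Schwarz and \eqref{eq:norms},
\[
\iint(1-\Xi)\|K\|^4\lea h^{-2}R^{-7/6},
\]
which is smaller than $1/R$ by a power of $R$.
\end{proof}

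\section{Concluding the proofs}\label{sec:conclusion}

\subsection{Proof of Theorem~\ref{thm:general}}

For $w\in\R^3$ and a unit vector $T$, put $K^{w,T}_{ij}(\tau)=N^{-1}\sum_\mu u_i\overline{u_j}\,e(\mu\cdot w+\tau\hat\mu\cdot T)$. The chaos expansion on the two segments gives
\begin{equation}\label{eq:Vq}
V_E=\sum_{q\ge1}V_{E,q},\qquad V_{E,q}(w,T)=\int\Big(1-\frac{|\tau|}H\Big)_+P_q\big(K^{w,T}(\tau)\big)\,d\tau .
\end{equation}
By \eqref{eq:Duke}, $K^{0,T}(\tau)=K^X(\tau)+O(HR^{-\eta})$ for $|\tau|\le H$. Hence $V_{E,q}(0,T)\to\cc_q$, and $\int_{-H}^H\|K^{0,T}\|^4\ll1$. By Cauchy--Schwarz, stationarity of $F$ and Lemma~\ref{lem:tail},
\begin{equation}\label{eq:Vtail}
|V_{E,q}(w,T)|\le V_{E,q}(0,T),\qquad \sum_{q>Q}V_{E,q}(0,T)\ll\epsilon_Q+o(1).
\end{equation}
This proves the convergence of $\sum\cc_q$ and the assertions about $V_E$.

Let $s\sim t$, with $T(s)=\varepsilon T(t)$, and let $w=\gamma(s)-\gamma(t)$. Up to the sign of a row, which does not affect $P_q$, we have $K(s+\tau/R,t)=K^{w,T(t)}(\varepsilon\tau)+O(H^2/R)$ for $|\tau|\le H$. So \eqref{eq:Pq} and Proposition~\ref{prop:moments} give, for each $q$,
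\begin{equation}\label{eq:eachq}
\begin{split}
\Var(\Zc[2q])={}&R\int_0^L\sum_{s\sim t}V_{E,q}\big(\gamma(s)-\gamma(t),T(t)\big)\,dt\\
&+\mathbf 1_{q=1}(\Ac+\Mc_E)\frac{R^2}N+o(R).
\end{split}
\end{equation}
Lemma~\ref{lem:tail} and \eqref{eq:Vtail} allow us to sum over $q$, which proves \eqref{eq:general}.

The bound for $\Mc_E$ follows from \eqref{eq:Mbound}. Suppose that the torsion has no zero of infinite order. Then it has finitely many zeros, of order at most $m$, say, and $|B'|\gg R^{-m\epsilon}$ outside their $R^{-\epsilon}$-neighborhoods. The measure in \eqref{eq:Mbound} is then $O(R^{-\epsilon}+R^{2m\epsilon-1/2})$. Choosing $\epsilon$ small gives $\Mc_ER^2/N=o(R)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound is contained in Theorem~\ref{thm:general}. For the lower bound we show that twins cannot cancel the second chaos. With $\xi=\hat\mu\cdot T$ and $\xi'=\hat\mu'\cdot T$,
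\[
V_{E,1}(w,T)=\frac2{3N^2}\sum_{\mu,\mu'}(3\xi\xi'-1)^2\,\Fc_H(\xi-\xi')\,e(v\cdot w).
\]
Write $(3\xi\xi'-1)^2=(3\xi^2-1)(3\xi'^2-1)+3(\xi-\xi')^2$. The first term gives a non-negative sum, because $\Fc_H$ is positive definite. The second gives $O(1/H)$. So \eqref{eq:eachq} yields
\[
\Var(\Zc)\ge\Var(\Zc[2])\ge\big(\tfrac4{15}L+o(1)\big)R+\Ac R^2/N .
\]

We turn to the limit law. By Lemma~\ref{lem:tail}, the chaoses with $q>Q$ carry a proportion $O(\epsilon_Q)+o(1)$ of the variance. We may pass to a subsequence on which each $\Var(\Zc[2q])/\Var(\Zc)$ converges. By the fourth moment theorem for chaos expansions \cite[Theorem 6.3.1]{NP}, it then suffices to show that for $1\le m<2q$ the $m$-th contraction of the kernel of $\Zc[2q]$ with itself has norm $o(\Var(\Zc))$.

Regard the $f_i(t)$ as unit vectors in the Gaussian space. For $q=1$ the kernel is $\frac R{\sqrt3}\int(f_1\otimes f_1-f_0\otimes f_0)\,dt$. Its operator norm is $o(R^{1/2})$ by Proposition~\ref{prop:moments}(iii), and its Hilbert--Schmidt norm is at most $\Var(\Zc)^{1/2}$. The product of the two bounds the contraction.

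For $q\ge2$ the kernel is a fixed linear combination of tensors $R\int f_{i_1}\otimes\dots\otimes f_{i_{2q}}\,dt$. The squared norm of an $m$-th contraction of two of them is $R^4\operatorname{tr}(A_1A_2A_3A_4)$. Here the kernels of $A_1,A_3$ are pointwise products of $m$ entries of $K$, and those of $A_2,A_4$ are products of $2q-m$ entries. Multiplying a kernel by an inner product $\langle f_i(s),f_j(t)\rangle$ of unit vectors does not increase its operator norm. So each $A_l$ has operator norm $o(R^{-1/2})$. Two of the $A_l$ contain at least two entries, and for these $\|A_l\|_2^2\le\iint\|K\|^4\ll1/R$. The squared norm is therefore $o(R^2)$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:analytic}}

We need two more facts. First, if $w\in\Q^3$ and $P$ is a polynomial, then
\begin{equation}\label{eq:twist}
\frac1N\sum_\mu P(\hat\mu)\,e(\mu\cdot w)=r(w)\int_{S^2}P\,d\sigma+o(1).
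\end{equation}
Indeed, let $P$ be harmonic and homogeneous of degree $m\ge1$. Then $\sum_\mu P(\mu)e(\mu\cdot w)$ is the $E$-th coefficient of a cusp form of weight $m+3/2$ for a congruence subgroup. It is therefore $O(R^{m+1-\eta'})$ for some $\eta'>0$, by Iwaniec's bound \cite{Iw} and the Shimura correspondence; see \cite{Wa} and \cite[\S2.4]{Da} for general characters and indices.

Second, the upper density of the admissible $E$ with $N<\epsilon R$ tends to zero with $\epsilon$. For squarefree $E$ this follows from the class number formula and the existence of a limiting distribution on $(0,\infty)$ for $L(1,\chi_d)$ \cite{GS}. The general case follows because multiplying $E$ by a square does not decrease $N$. Consequently:
\begin{itemize}
\item[$(*)$] a non-negative quantity whose mean over $Y^2/2\le E\le Y^2$ is $o(Y)$ is $o(N)$ along a density one sequence of admissible $E$.
\end{itemize}

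\emph{Twins.} For an analytic curve, \eqref{eq:contact} is an identity. If $s\ne t$, the sign $\varepsilon=-1$ is impossible, since it would give $T=-T$ at $(s+t)/2$. So, apart from isolated pairs, the twins are the pairs $(t+kp,t)$. For these $\gamma(t+kp)-\gamma(t)=kw$.

Suppose that \eqref{eq:twist} holds for the finitely many vectors $kw$ that occur. Then $K^{kw,T}(\tau)=r(kw)K^X(\tau)+o(1)$, uniformly in $T$ and in bounded $\tau$. Let $H\to\infty$ slowly enough. By \eqref{eq:Vq} and \eqref{eq:Vtail}, $V_E(kw,T)=\cc(r(kw))+o(1)$. This gives the first term of \eqref{eq:analytic}.

Now let $w\notin\Q^3$, say with $w_1$ irrational. We show that both sides of \eqref{eq:twist} are $o(1)$ along a density one sequence; the same then applies to each $kw$ with $k\ne0$. For a monomial $P=x_1^{m_1}x_2^{m_2}x_3^{m_3}$, put $\theta_j(\alpha)=\sum_{|n|\le Y}(n/Y)^{m_j}e(\alpha n^2+w_jn)$. By Bourgain's bound for the squares \cite{Bo}, $\int_0^1|\theta_j|^l\ll Y^{l-2}$ for $l=5,6$. By Weyl's theorem and partial summation, $\sup_\alpha|\theta_1|=o(Y)$, so $\int_0^1|\theta_1|^6=o(Y^4)$. Parseval's identity and H\"older's inequality give
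\[
\sum_{E\le Y^2}\Big|\sum_{\mu\in\vE}P(\mu/Y)e(\mu\cdot w)\Big|^2\le\int_0^1|\theta_1\theta_2\theta_3|^2=o(Y^4).
\]
The claim follows from $(*)$ and a diagonal argument over $P$.

\emph{Mirror pairs.} If $\curve$ is not planar, its torsion has no zero of infinite order, and $\Mc_E$ may be deleted. If $\curve$ is planar then $\Ac>0$, so it suffices to show that $\Mc_E=\varrho_E\Ac+o(1)$. In this case $\mu^t=\mu^*$ does not depend on $t$.

Let the plane be rational. Then $u=\mu'-\mu^*$ lies in a fixed lattice, and it takes $O(R^{3/10})$ values on the pairs with $\omega_{\mu\mu'}\ne0$. If $u\ne0$, the equation $|\mu^*+u|^2=E$ confines $\mu$ to a plane. So there are $\lea R^{3/10}$ such pairs. If $u=0$, then $v\cdot\gamma$ is constant and $\mu\cdot T=\mu'\cdot T$. Only $\lea1$ points have $\mu^*=\mu$, and therefore
\[
\Mc_E=\frac2{3N}\sum_{\mu:\ \mu^*\in\Z^3}\Big(\int_0^L\big(3(\hat\mu\cdot T)^2-1\big)\,dt\Big)^2+o(1).
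\]
The condition $\mu^*\in\Z^3$ is a congruence to a fixed modulus. Hence \eqref{eq:twist} gives $\Mc_E=\varrho_E\Ac+o(1)$.

Let the plane be irrational. By Lemma~\ref{lem:mirror} and $(*)$, it is enough to show that the pairs with $\omega_{\mu\mu'}\ne0$ and $|v|>R^{2/3}$, taken over all $Y^2/2\le E\le Y^2$, number $o(Y^3)$. By \eqref{eq:mirror} there are $O(Y^{6/5})$ possible $v$. Write $v$ as a multiple of a primitive vector $v_0$. Given $v$, the point $\mu$ lies in the lattice plane $2\mu\cdot v=|v|^2$, which leaves $O(Y^2/|v_0|)$ choices. So the $v$ with $|v_0|\ge Y^{1/4}$ contribute $O(Y^{59/20})$.

All our $v$ make an angle $O(Y^{-17/30})$ with $\pm B$. Non-parallel integer vectors shorter than $Y^{1/4}$ make an angle at least $Y^{-1/2}$. So at most one $\pm v_0$ remains, and it contributes $O(Y^3/|v_0|^2)$. Its length tends to infinity with $Y$, because the direction $B$ is irrational. \qed

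\appendix

\section{Cancellation in bilinear sums}\label{sec:appendix}

We prove Proposition~\ref{prop:bilinear} by a fourth moment argument on small squares. For a function $\theta(y)$ of two variables, let $J\theta$ be the vector of its partial derivatives of orders $1$ to $4$. For a smooth real phase $\Psi(x,y)$, with $x,y\in\R^2$, we let $J$ act on $y$ and directional derivatives act on $x$. Call a point \emph{good} if the map $W\mapsto J\partial_W\Psi$ is injective there, and its image fails to contain $J\partial_\xi^2\Psi$ for some $\xi$. This condition is open, and is unaffected by separate changes of the coordinates $x$ and $y$.

\begin{lemma}\label{lem:separated}
There is an absolute $c_2>0$ such that every good point has a neighborhood $\mathcal N$ with the following property. If $\mathcal X,\mathcal Y$ are $R^{-1/2}$-separated and $\mathcal X\times\mathcal Y\subset\mathcal N$, then the matrix $A=(e(R\Psi(x,y)))_{x\in\mathcal X,y\in\mathcal Y}$ has norm $O_\Psi(R^{1-c_2})$.
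\end{lemma}

\begin{proof}
We use van der Corput's lemma in the following form. Let $\rho\le1\le\Lambda$ and $\|\theta\|_{C^5}\ll\Lambda$, and suppose that $|J\theta|\gg\rho\Lambda$ on the support of $b\in C_c^1$. Then
\begin{equation}\label{eq:vdC2}
\int b\,e(\theta)\,dy\ll\rho^{-O(1)}\Lambda^{-1/4}\|b\|_{C^1}.
\end{equation}
Indeed, on a disc whose radius is a small multiple of $\rho$, one directional derivative of order between $1$ and $4$ stays $\gg\rho\Lambda$, and we integrate along lines.

Put $m=R^{1/20}$ and $\ell=(m/R)^{1/2}$. Divide $\mathcal X$ among $O(R/m)$ squares of side $\ell$, each containing $O(m)$ points. For one square, with center $x_0$, and coefficients $|\alpha_x|\le1$, let
\[
g(y)=\sum_x\alpha_x\,e\big(R\Psi(x,y)-R\Psi(x_0,y)\big).
\]
We shall prove that, for an absolute $c'>0$,
\begin{equation}\label{eq:fourth}
\sum_{y\in\mathcal Y}|g(y)|^4\ll Rm^{4-c'}.
\end{equation}
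By H\"older's inequality, the $\ell^\infty\to\ell^1$ norm of $A$ is then $O(R^2m^{-c'/4})$. The lemma follows, since $\|A\|_\op^4\le\operatorname{tr}(AA^*)^2$ is at most $\#\mathcal X\,\#\mathcal Y\ll R^2$ times that norm.

Apply Sobolev's inequality on the disjoint discs of radius $1/(R\ell)$ around the points of $\mathcal Y$. The rescaled derivatives $(R\ell)^{-k}\nabla^kg$ are sums of the same shape as $g$, with coefficients $\alpha_x(y)$ bounded in $C^1$. As $(R\ell)^2=Rm$, it suffices for \eqref{eq:fourth} to show that
\begin{equation}\label{eq:quadruples}
\sum_{x_1,x_2,x_3,x_4}\Big|\int b\,e(\theta)\,dy\Big|\ll m^{3-c'}.
\end{equation}
Here $b$ may depend on the quadruple, has small support and is bounded in $C^1$, and
\[
\theta(y)=R\big(\Psi(x_1,y)+\Psi(x_2,y)-\Psi(x_3,y)-\Psi(x_4,y)\big).
\]

Let $W=R(x_1+x_2-x_3-x_4)$. In $C^5$ we have $\theta=\partial_W\Psi(x_0,y)+O(m)$. By goodness, $|J\theta|\gg|W|$ once $|W|$ exceeds a large multiple of $m$. By \eqref{eq:vdC2}, the quadruples with $|W|\ge m^8$ contribute $O(m^2)$.

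If $|W|<m^8$, then $x_1,x_2,x_3$ determine $x_4$ by separation. With $u=x_1-x_3$ and $u'=x_2-x_3$, Taylor's formula gives, in $C^5$,
\[
\theta=\partial_W\Psi(x_0,y)-R\,\partial_u\partial_{u'}\Psi(x_0,y)+O(1).
\]
Choose a linear functional, smooth in $(x_0,y)$, which kills every $J\partial_W\Psi$ and equals $1$ on $J\partial_\xi^2\Psi$. Its value on $J\theta(y)$ is $-Rq_y(u,u')+O(1)$. Here $q_y$ is a symmetric bilinear form, Lipschitz in $y$, with $q_y(\xi,\xi)=1$.

Let $\rho$ be a small negative power of $m$, and split the integral by a partition of unity at scale $\rho$. Consider one piece, centered at $y_0$, and call a triple $(x_1,x_2,x_3)$ bad if $|q_{y_0}(u,u')|\le C\rho\ell^2$, where $C$ is large. If $|q_{y_0}(u,\xi)|\le\rho^{1/2}\ell$, then $u$ lies in a strip of width $O(\rho^{1/2}\ell)$. Otherwise badness confines $u'$ to such a strip. By separation there are $O(\rho^{1/2}m^3)$ bad triples, and we estimate these trivially.

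For the other triples $|J\theta|\gg\rho m$ on the piece, and hence $|J\theta|\gg\rho\Lambda$ with $\Lambda=|W|+m$. So \eqref{eq:vdC2} applies. The sum over all pieces is
\[
\ll m^3\big(\rho^{1/2}+\rho^{-O(1)}m^{-1/4}\big),
\]
which proves \eqref{eq:quadruples}.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\Psi(x,y)=\Phi(x-y)$ on $S^2\times S^2$, with $\Phi$ as in Proposition~\ref{prop:bilinear}. Then almost every point at which $\nabla^2\Phi(x-y)\ne0$ is good.
\end{lemma}

\begin{proof}
We have $x-y=2(x\cdot n)n$ with $n\in S^2$ and $x\cdot n>0$. For fixed $x$, use $n$ as a coordinate in place of $y$. By Fubini's theorem, it is enough to fix $n_0$ with $\nabla^2\Phi(n_0)\ne0$ and to prove goodness for almost every $x$ in the hemisphere $x\cdot n_0>0$.

For $W\in\R^3$, let $\mathcal L(W)$ be the value of $J(W\cdot\nabla\Phi(n))$ at $n_0$. This does not depend on $x$. The first derivatives of $\Psi$ in $x$ are the functions $W\cdot\nabla\Phi(n)$ with $W\perp x$. For $\xi\perp x$, the derivative $\partial_\xi^2\Psi$ equals
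\[
\Upsilon_{x,\xi}(n)=\frac{\nabla^2\Phi(n)[\xi,\xi]}{2\,x\cdot n}
\]
plus a function $W'\cdot\nabla\Phi(n)$ with $W'\in\R^3$. So it suffices to prove, for almost every $x$, that
\begin{enumerate}
\item $\mathcal L$ is injective on $x^\perp$;
\item $J\Upsilon_{x,\xi}(n_0)\notin\mathcal L(\R^3)$ for some $\xi\perp x$.
\end{enumerate}

The kernel of $\mathcal L$ lies in $\ker\nabla^2\Phi(n_0)$, which has dimension at most $2$ and contains $n_0$. But $\mathcal L(n_0)\ne0$, since by homogeneity $n_0\cdot\nabla\Phi$ has Hessian $-\nabla^2\Phi(n_0)$ at $n_0$. Thus $\dim\ker\mathcal L\le1$, which gives (i).

Suppose that (ii) fails on a set of positive measure. Writing $\xi=x\times\xi_0$ with $\xi_0$ fixed, we see by analyticity in $x$ that it fails on the whole hemisphere. Choose a unit vector $\xi\perp n_0$ with $\nabla^2\Phi(n_0)[\xi,\xi]\ne0$, and take $x$ proportional to $n_0\times\xi+\epsilon n_0$. Then $\Upsilon_{x,\xi}$ is a constant multiple of $\varphi(n)/(\zeta+\epsilon)$. Here $\zeta=(n_0\times\xi)\cdot n/(n_0\cdot n)$ is a coordinate vanishing at $n_0$, and $\varphi$ is independent of $\epsilon$, with $\varphi(n_0)\ne0$.

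Let $1\le k\le4$. As $\epsilon\to0$, the Taylor polynomial of degree $k$ of $\epsilon^{k+1}\varphi/(\zeta+\epsilon)$ tends to $\varphi(n_0)(-\zeta)^k$. Finite-dimensional subspaces are closed, so there is $W_k\in\R^3$ with
\[
W_k\cdot\nabla\Phi(n)=\text{const}+\zeta^k+O(|n-n_0|^{k+1}).
\]
The four vectors $W_1,\dots,W_4\in\R^3$ are then linearly independent, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bilinear}]
Let $\mathcal O$ be the open set of good points. By Lemma~\ref{lem:good}, $b_E\to0$ almost everywhere outside $\mathcal O$. Given $\epsilon>0$, choose a Lipschitz $0\le\phi\le1$, compactly supported in $\mathcal O$, with $\int_{\mathcal O}(1-\phi)<\epsilon^2$. By \eqref{eq:Duke} and dominated convergence, the matrix with amplitude $(1-\phi)b_E$ has Hilbert--Schmidt norm $O(\epsilon N)$ for large $E$, provided $c_1<\eta$.

For the amplitude $\phi b_E$, discard the points of $\vE$ that have more than $R^{c_1}$ neighbors within distance $R^{1/2}$. By \eqref{eq:Linnik} there are $\lea R^{1-c_1}$ of them. Divide $S^2$ into $O(R^{4c_1})$ cells of diameter at most $R^{-2c_1}$, and replace $\phi b_E$ by one of its values on each product of two cells. Both steps cost $o(N)$ in the Hilbert--Schmidt norm.

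The remaining points of each cell split into $O(R^{c_1})$ sets that are $R^{-1/2}$-separated in local coordinates. Finitely many neighborhoods from Lemma~\ref{lem:separated} cover the support of $\phi$. The norm of what is left is therefore $O(R^{1-c_2+O(c_1)})$, which is $o(N)$ if $c_1$ is small enough.
\end{proof}

\end{document}
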